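\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\df}[1]{\textbf{\emph{#1}}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\kk}{\kappa}
\newcommand{\cf}[1]{\mathsf{#1}}
\newcommand{\WRz}{\ensuremath{\mathrm{WR}_0}}
\newcommand{\rev}[2]{\underset{#2}{\overset{#1}{\rightleftharpoons}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{Im}
\setlist[enumerate]{label=(\roman*)}

\title{Uniqueness of weakly reversible realizations\\ with hidden species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a kinetic experiment only a few species, the reagents, can be added and measured. The other species are hidden, and even their number is unknown. We show that adding reagents and diluting nevertheless determines the mechanism, for large classes of mass-action systems whose hidden species are made from the reagents. If no two hidden species are isomers, then a weakly reversible deficiency zero realization of the data is unique for \emph{all} rate constants: the data determine the hidden species, the reactions and the rate constants. For weakly reversible networks of arbitrary deficiency, they determine the species and the differential equations for almost all rate constants. For generic detailed-balanced systems we allow isomers and describe the ambiguity completely. If the network is connected, then \emph{one} measured reagent determines the smallest realization up to an orthogonal mixing of isomers. For binding networks, a condition on the graph removes this last ambiguity.
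\end{abstract}

\section{Introduction}
\label{sec:intro}

Chemists and biochemists describe a reacting mixture by a mechanism: a list of species, a directed graph of reactions, and a rate constant for each reaction. Under mass-action kinetics the mechanism yields polynomial differential equations, whose behavior is constrained by the graph. A weakly reversible system has a positive steady state in each stoichiometric class~\cite{Boros}. If it also has deficiency zero, abbreviated \WRz, then this steady state is unique and stable~\cite{Feinberg72,Horn,HornJackson}. The passage from dynamics back to mechanism is more delicate, because different networks can produce the same equations~\cite{CraciunPantea}. Craciun, Jin and Yu proved that at most one of these networks is \WRz~\cite{CJY}.

Their theorem starts from the full system of differential equations, so it presupposes that all species are known and can be followed. In practice, much of the difficulty in finding a mechanism lies in finding its intermediates. A classical example is the chain mechanism for the formation of hydrogen bromide, whose reversible form is the \WRz\ network
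\begin{equation}\label{eq:HBr}
\cf{Br_2}\rightleftharpoons 2\cf{Br},\qquad
\cf{Br}+\cf{H_2}\rightleftharpoons \cf{HBr}+\cf{H},\qquad
\cf{H}+\cf{Br_2}\rightleftharpoons \cf{HBr}+\cf{Br}.
\end{equation}
Suppose that an experimenter can add $\cf{H_2}$ and $\cf{Br_2}$, dilute the mixture, wait, and repeat, while measuring only these two reagents. A rival mechanism may have any number of other species and reactions of any order. It only has to reproduce the measurements.

Earlier work on partial observation falls into three groups. The first assumes that the network is known and asks for its rate constants; see for instance~\cite{GHMS,JPS}. The second compares different models. Minimal realizations of a nonlinear input-output map agree up to a nonlinear change of variables~\cite{Sontag,Sussmann}, and there are methods for testing whether two given schemes can be distinguished~\cite{Evans,Schnell,VajdaRabitz}. A nonlinear change of variables, however, need not respect species or reactions. The third group treats models that are linear in the hidden variables, such as compartmental models~\cite{BortnerMeshkat} and Markov models of ion channels. For the latter, Kienker described the equivalent models by similarity transformations~\cite{Kienker}; see also~\cite{BYP}. We know of no earlier uniqueness theorem for a general class of nonlinear networks in which the hidden species are themselves unknown.

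We therefore ask whether the reagents alone determine the mechanism. \emph{They do, apart from ambiguities that we describe.} We assume that the hidden species can be produced from the reagents and have formulas in terms of them (Definition~\ref{def:adm}). Two species with the same formula are called isomers. We prove the following.
\begin{itemize}
\item Among networks in which no two hidden species are isomers, a \WRz\ realization of the data is unique, for all rate constants (Theorem~\ref{thm:WR0}). This applies to~\eqref{eq:HBr}. The case without hidden species is the theorem of~\cite{CJY}, which we use in the last step of the proof.
\item If deficiency zero is dropped, then for almost all rate constants the data still determine the species and the differential equations (Theorem~\ref{thm:WR}). No assumption is made on the stability or the number of steady states.
\item For almost all detailed-balanced systems, with or without isomers, the detailed-balanced realizations with the fewest species differ only by an orthogonal mixing of isomers. For a connected network it suffices to measure a single reagent (Theorem~\ref{thm:DB}). Among binding networks the mechanism is then unique, under a condition that can be read from the graph (Theorem~\ref{thm:binding}).
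\end{itemize}
The proofs have two parts. First, dilution forces any two realizations to be related \emph{linearly}. Second, the steady states of a weakly reversible system grow like monomials whose exponents are the formulas of the species, and a linear relation must respect these exponents.

Section~\ref{sec:bg} fixes the terminology. Section~\ref{sec:nec} gives examples showing that weak reversibility, deficiency zero and the absence of isomers are each needed in the first theorem. Section~\ref{sec:lem} studies pairs of equivalent systems, and Sections~\ref{sec:WR0}--\ref{sec:DB} contain the uniqueness theorems.

\section{Background}
\label{sec:bg}

We write $\rr^n_>$ and $\rr^n_\geq$ for the positive and non-negative orthants, and $e_1,\dots,e_n$ for the standard basis. For a set $I$ of indices, $\rr^I$ is the corresponding coordinate subspace, $\Pi_I$ is the projection onto it, and $x_I=(x_i)_{i\in I}$. A subspace \emph{vanishes on $I$} if $x_I=0$ for all its vectors. Products, logarithms and exponentials of vectors are taken coordinatewise. A general reference for reaction networks is~\cite{FeinbergBook}.

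\begin{defn}
A \df{reaction network} on the species $\cf X_1,\dots,\cf X_n$ is a finite directed graph $G=(V,E)$ with $V\subset\mathbb Z^n_{\geq}$, without loops or isolated vertices. Together with rate constants $\kk\in\rr^E_>$ it forms a \df{mass-action system} $(G,\kk)$, whose differential equations are
\[
\dot x=f(x)=\sum_{y\to y'\in E}\kk_{y\to y'}\,x^y\,(y'-y),\qquad x^y=x_1^{y_1}\cdots x_n^{y_n}.
\]
\end{defn}

The \df{stoichiometric subspace} $S$ is the span of the reaction vectors $y'-y$, and the sets $(c+S)\cap\rr^n_>$ with $c\in\rr^n_>$ are the \df{stoichiometric classes}. The connected components of $G$ are its \df{linkage classes}. The network is \df{weakly reversible} if each reaction lies on a directed cycle. Its \df{deficiency} is $|V|-\ell-\dim S$, where $\ell$ is the number of linkage classes. When the deficiency is zero, $S$ is the direct sum of the stoichiometric subspaces of the linkage classes.

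The \df{flux} of a reaction at a positive point $x^*$ is $\varphi_{y\to y'}=\kk_{y\to y'}(x^*)^y$. The system is \df{complex-balanced} if, at some such point, the incoming and outgoing fluxes have the same sum at every vertex. It is \df{detailed-balanced} if, at some such point, every reaction has a reverse with the same flux. We use two known theorems.

\begin{thm}[\cite{Feinberg72,Horn,HornJackson}]\label{thm:HJ}
Every \WRz\ system is complex-balanced. A system that is complex-balanced at $x^*$ is weakly reversible, its positive steady states are the points $x^*e^\psi$ with $\psi\in S^\perp$, and each stoichiometric class contains exactly one of them. All of them are complex-balanced, and all are detailed-balanced if $x^*$ is.
\end{thm}

\begin{thm}[\cite{CJY}]\label{thm:CJY}
Two \WRz\ systems on the same species with the same differential equations have the same network and the same rate constants.
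\end{thm}

From now on the species are divided into \df{reagents}, indexed by $P=\{1,\dots,m\}$, and \df{hidden species}, indexed by $H=\{m+1,\dots,n\}$. When two systems are compared, they have the same reagents, and a prime marks the objects belonging to the second. The numbers $n$ and $n'$ may differ.

\begin{defn}\label{def:exp}
An \df{experiment} is a finite list of steps $(\theta,b,t)$ with $0<\theta\leq1$, $b\in\rr^P_\geq$ and $t\geq0$. It starts from $x=0$. Each step replaces $x$ by $\theta x+b$ and then follows $\dot x=f(x)$ for time $t$. The final state is the \df{outcome}.

Let $O\subseteq P$. Two systems are \df{experimentally equivalent on $O$} if their outcomes satisfy $x_O=x'_O$ in every experiment for which both outcomes exist. When $O=P$ we omit it.
\end{defn}

Mixing the contents of a vessel with a fresh solution of reagents is an operation of the form $x\mapsto\theta x+b$. Hidden species are never added or measured.

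\begin{defn}\label{def:adm}
A network is \df{admissible} if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item The hidden species can be ordered so that each occurs in the target of a reaction whose source contains only reagents and earlier hidden species.
\item For each $h\in H$ we have $e_h\notin S$, and $e_h-a_h\in S$ for some $a_h\in\rr^P_\geq$.
\end{enumerate}
Distinct species $\cf X_i$ and $\cf X_j$ are \df{isomers} if $e_i-e_j\in S$. The network is \df{isomer-free} if no two \emph{hidden} species are isomers.
\end{defn}

The vector $a_h$ is a formula for $\cf X_h$. In~\eqref{eq:HBr}, for example, $\cf{HBr}$ has the formula $\frac12\cf{H_2}+\frac12\cf{Br_2}$. Without hidden species, every network is admissible and isomer-free.

Formulas need not be unique, so we record them in a different way. Let $\Sigma=\{\psi_P:\psi\in S^\perp\}$. By (A2), a vector $\psi\in S^\perp$ is determined by $\sigma=\psi_P$, and we write $\psi=\chi(\sigma)$. The linear function $\chi_i$ on $\Sigma$ is the \df{composition} of $\cf X_i$. Thus $\chi_p(\sigma)=\sigma_p$ for $p\in P$, and
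\begin{equation}\label{eq:S}
s\in S\quad\Longleftrightarrow\quad\sum_i s_i\chi_i=0 .
\end{equation}
Isomers are species of equal composition, and hidden species have non-zero composition. The composition $\sum_i y_i\chi_i$ of a vertex $y$ is constant on each linkage class. We often use the fact that the exponentials of distinct linear functions are linearly independent on every non-empty open subset of $\Sigma$.

Finally, some combinations of species may have no influence on the measurements. This is exact linear lumping, in the sense of~\cite{LiRabitz}.

\begin{defn}\label{def:reduced}
A system is \df{reduced for $O$} if $\{0\}$ is the only subspace of $\rr^n$ that vanishes on $O$ and is invariant under $Df(x)$ for all $x$. When $O=P$ we call it \df{reduced}.
\end{defn}

\section{On unique realizations with hidden species}

Call two systems \df{identical} if $n=n'$ and $(G,\kk)=(G',\kk')$ after the hidden species are renumbered. We want conditions under which experimentally equivalent systems are identical, and we begin with what can go wrong.

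\subsection{Necessary conditions for uniqueness}
\label{sec:nec}

All networks in the next three examples are admissible. Their hidden species are denoted by the letter $\cf Z$, and labels on arrows are rate constants.

\begin{ex}\label{ex:notWR}
The systems $3\cf A\xrightarrow{2}\cf Z$ and $3\cf A\xrightarrow{3}\cf A+\cf Z$ are isomer-free and have deficiency zero. Both give $\dot a=-6a^3$, although $\cf Z$ is a trimer in one and a dimer in the other. Now add $\cf Z\xrightarrow{1}3\cf A$ to the first and $\cf Z\xrightarrow{1}2\cf A$ to the second. The new systems are reduced, the first is \WRz, and the substitution $z'=\frac32z$ shows that they are still equivalent. So weak reversibility is needed for both systems.
\end{ex}

\begin{ex}\label{ex:def1}
The system $\cf A_i+\cf B_j\rightleftharpoons\cf Z_{ij}$, with $i,j\in\{1,2\}$ and all rate constants equal to $1$, is isomer-free and \WRz. The reagents, together with the row and column sums of $(z_{ij})$, satisfy a closed system of equations. Adding
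\[
\cf Z_{11}+\cf Z_{22}\rightleftharpoons\cf Z_{12}+\cf Z_{21}
\]
does not change these equations. We obtain an equivalent reversible system of deficiency one. So deficiency zero is needed in a theorem that covers all rate constants.
\end{ex}

\begin{ex}\label{ex:isomer}
The systems
\[
\cf A+\cf B\rev{5}{3}\cf Z_1\rev{2}{2}\cf Z_2
\qquad\text{and}\qquad
\cf Z_1\rev{1}{3}\cf A+\cf B\rev{2}{6}\cf Z_2
\]
are \WRz\ and detailed-balanced. The substitution $z_1'=\frac35(z_1+2z_2)$, $z_2'=\frac15(2z_1-z_2)$ turns the equations of the first into those of the second. So isomers can destroy uniqueness. This is the ambiguity familiar from ion channels~\cite{Kienker}.
\end{ex}

\subsection{Structure of experimentally equivalent systems}
\label{sec:lem}

Given two systems, run each experiment on both, and let $W\subseteq\rr^n\times\rr^{n'}$ be the linear span of all pairs of outcomes $(x,x')$. It contains $(e_p,e_p)$ for each $p\in P$. The systems are equivalent on $O$ exactly when $x_O=x'_O$ on $W$. Put $F(x,x')=(f(x),f'(x'))$.

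Although $F$ is nonlinear, the linear space $W$ is invariant. The proof takes brackets with constant vector fields, as in the theory of polynomial control systems~\cite{JK}. Dilution allows us to treat each degree separately.

\begin{lem}\label{lem:span}
For any two mass-action systems, $F(W)\subseteq W$.
\end{lem}
\begin{proof}
Let $\mathcal I$ be the ideal of polynomials that vanish at all pairs of outcomes. The polynomial vector fields $g$ such that $g\cdot\nabla q\in\mathcal I$ for all $q\in\mathcal I$ form a Lie algebra $\mathfrak g$. Append a step $(\theta,b,t)$ to an experiment and differentiate at $(1,0,0)$. This shows that $\mathfrak g$ contains the Euler field $\mathcal E(w)=w$, the constant fields $(e_p,e_p)$, and $F$.

Let $F_k$ be the homogeneous part of $F$ of degree $k$. Since $[\mathcal E,F_k]=(k-1)F_k$, and these eigenvalues are distinct, every $F_k$ lies in $\mathfrak g$. Let $W_0$ be the space of constant fields in $\mathfrak g$. For $v\in W_0$, bracketing $F_k$ with $v$ a total of $k$ times gives the constant field $k!\,F_k(v)$. Hence $F(W_0)\subseteq W_0$. Every step of an experiment therefore preserves $W_0$, so $W\subseteq W_0$.

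Conversely, let $q$ be a linear form vanishing on $W$, and let $v\in W_0$. The constant $q(v)=v\cdot\nabla q$ belongs to $\mathcal I$, so it is zero. Thus $W_0=W$.
\end{proof}

Let $R$ be the projection of $W$ to $\rr^n$, and let $N=\{v:(v,0)\in W\}$. Differentiating $F$ along $W$ gives
\begin{equation}\label{eq:RN}
Df(x)R\subseteq R\quad\text{and}\quad Df(x)N\subseteq N\qquad\text{for all }x\in R.
\end{equation}

\begin{cor}\label{cor:T}
Let two systems be equivalent on $O$. Suppose that the first is reduced for $O$ and that $R=\rr^n$. Then $N=0$ and $n'\geq n$. If $n'=n$, then $W$ is the graph $x'=Tx$ of an invertible matrix, and
\[
f'(Tx)=Tf(x),\qquad Te_p=e_p\ \ (p\in P),\qquad T^\top e_o=e_o\ \ (o\in O).
\]
\end{cor}
\begin{proof}
The space $N$ vanishes on $O$, so $N=0$ by~\eqref{eq:RN}. Thus $W$ projects onto $\rr^n$ and injectively into $\rr^{n'}$. The properties of $T$ restate those of $W$.
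\end{proof}

Example~\ref{ex:notWR} shows that a linear relation does not yet identify the species. To identify them we find many steady states inside $W$. The next lemma is a version of Anderson's tier argument~\cite{Anderson}.

\begin{lem}\label{lem:tier}
Let $(G,\kk)$ be weakly reversible, and let $(u^k)$ be a sequence in $\rr^n$. After passing to a subsequence, there are vectors $w^k$ such that $w^k-u^k$ is bounded, and either $w^k\in S^\perp$ for all $k$, or $w^k\cdot f(e^{u^k})<0$ for all $k$.
\end{lem}
\begin{proof}
We may assume that for each reaction the sequence $u^k\cdot(y'-y)$ is bounded, tends to $+\infty$, or tends to $-\infty$. Call the reaction level, rising or falling accordingly. Let $w^k$ be the orthogonal projection of $u^k$ onto the orthogonal complement of the level reaction vectors. Then $w^k-u^k$ is bounded. The gap $g_k=w^k\cdot(y'-y)$ is zero for level reactions, and still tends to $\pm\infty$ for the others. If every reaction is level, then $w^k\in S^\perp$.

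Otherwise some reaction is falling, because the gaps around a cycle sum to zero. Let $\mu_k$ be the largest value of $w^k\cdot y$ over the sources $y$ of falling reactions. A reaction contributes $g_ke^{w^k\cdot y}$ to $w^k\cdot f(e^{u^k})$, up to a factor between two positive constants. So for large $k$ the falling reactions contribute at most $-e^{\mu_k}$.

If $y\to y'$ is rising, a directed path from $y'$ back to $y$ contains a falling reaction. Up to the source of the first such reaction, the value of $w^k$ does not decrease, so $w^k\cdot y'\leq\mu_k$. The contribution of $y\to y'$ is therefore $O(g_ke^{-g_k}e^{\mu_k})=o(e^{\mu_k})$. Hence the total is negative for large $k$.
\end{proof}

The following estimate is close to a bound of Peng, Deng, Zou and Li~\cite[Proposition~3.1]{Peng}, who fix the stoichiometric class and rescale the linkage classes. We fix the rate constants and vary the class. The argument with signs is of the kind used for scaled projections in~\cite{Stewart}.

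\begin{lem}\label{lem:where}
For every weakly reversible system there is a constant $C$ such that each positive steady state $x$ has the following properties.
\begin{enumerate}
\item The distance from $\log x$ to $S^\perp$ is at most $C$.
\item If $\psi\in S^\perp$ and $x\in e^\psi+S$, then $\|\log x-\psi\|\leq C$.
\end{enumerate}
\end{lem}
\begin{proof}
For a sequence of steady states, only the first alternative of Lemma~\ref{lem:tier} can occur. This proves (i).

If (ii) fails, there is a sequence of pairs $(x,\psi)$ along which $u=\log x-\psi$ satisfies $\|u\|\to\infty$. The vector $u$ has the same signs as $x-e^\psi\in S$. Along a subsequence, these are the signs of a fixed $s\in S$, and $u/\|u\|$ tends to a unit vector $v$. By (i), $v\in S^\perp$. But $v_is_i>0$ whenever $v_i\neq0$, so $v\cdot s>0$, a contradiction.
\end{proof}

For $\mathcal A=b+S$, the next lemma is Boros's theorem~\cite{Boros}; see also the degree argument in~\cite{Deng}. We need it for smaller invariant subspaces.

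\begin{lem}\label{lem:exist}
Let $(G,\kk)$ be weakly reversible. Let $\mathcal A$ be an affine subspace that contains a positive point $b$ and satisfies $f(\mathcal A)\subseteq\mathcal A-b$. Then $\mathcal A$ contains a positive steady state.
\end{lem}
\begin{proof}
For $0<\tau\leq1$, the field $f_\tau(x)=(1-\tau)f(x)+\tau(b-x)$ is tangent to $\mathcal A$. We claim that its positive zeros satisfy $\|\log x\|\leq C$, with $C$ independent of $\tau$. Otherwise take a sequence of zeros with $\|\log x\|\to\infty$. Along a subsequence, Lemma~\ref{lem:tier} gives $w=\log x+O(1)$ with $w\cdot f(x)\leq0$. Each term of
\[
w\cdot(b-x)=\sum_i\bigl(\log x_i+O(1)\bigr)(b_i-x_i)
\]
is bounded above, and tends to $-\infty$ as $|\log x_i|\to\infty$. So eventually $w\cdot f_\tau(x)<0$, a contradiction.

Consider the bounded, relatively open set $\{x\in\mathcal A\cap\rr^n_>:\|\log x\|<C+1\}$. No $f_\tau$ vanishes on its boundary, so each has the same Brouwer degree as $f_1=b-x$, namely $\pm1$. Thus each $f_\tau$ has a zero there. A limit point of these zeros as $\tau\to0$ is a positive steady state.
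\end{proof}

\begin{prop}\label{prop:steady}
Let $(G,\kk)$ and $(G',\kk')$ be admissible and weakly reversible.
\begin{enumerate}
\item Every stoichiometric class of $G$ contains the first component of a positive zero $(x,x')\in W$ of $F$.
\item Suppose that the systems are experimentally equivalent. Then $\Sigma=\Sigma'$, and for each $\sigma\in\Sigma$ there is a positive pair $(x,x')\in W$ with
\begin{equation}\label{eq:growth}
\log x=\chi(\sigma)+O(1),\qquad\log x'=\chi'(\sigma)+O(1),
\end{equation}
uniformly in $\sigma$. Moreover,
\begin{equation}\label{eq:totals}
\sum_ix_i\chi_i=\sum_jx'_j\chi'_j\qquad\text{for all }(x,x')\in W.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Let $c\in\rr^n_>$. By (A2), the vector $a=\Pi_Pc+\sum_{h\in H}c_ha_h$ lies in $c+S$, is supported on $P$, and is positive there. Let $(b,b')$ be the outcomes of the single step $(1,a,t)$, with $t>0$ small.

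These outcomes are positive. Indeed, write $f_i=g_i-x_iq_i$, where $g_i$ collects the reactions whose source does not contain $\cf X_i$. The polynomial $g_i$ has non-negative coefficients. So $x_i$ is positive at positive times if it is positive initially, or if $g_i(x)$ is positive at positive times. Now use induction along the order in (A1).

The field $F$ comes from a weakly reversible network on $n+n'$ species. By Lemma~\ref{lem:span} it is tangent to $\mathcal A=W\cap\bigl((c+S)\times\rr^{n'}\bigr)$, which contains $(b,b')$. Lemma~\ref{lem:exist} gives (i).

For (ii), apply (i) to the class of $e^{\chi(\sigma)}$. By Lemma~\ref{lem:where}, we have $\log x=\chi(\sigma)+O(1)$, and $\log x'=\chi'(\sigma')+O(1)$ for some $\sigma'\in\Sigma'$. Since $x_P=x'_P$, it follows that $\sigma'=\sigma+O(1)$. So the subspace $\Sigma$ lies within a bounded distance of $\Sigma'$, which means that $\Sigma\subseteq\Sigma'$. By symmetry they are equal, and~\eqref{eq:growth} follows. Finally, \eqref{eq:totals} is linear, holds at the origin, and is preserved by every step of an experiment, by~\eqref{eq:S}.
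\end{proof}

\subsection{Proof of uniqueness of \texorpdfstring{\WRz}{WR0} realization}
\label{sec:WR0}

We need the standard form of the Jacobian at a complex-balanced steady state $x$, with fluxes $\varphi$. Writing $X=\diag(x)$, we have
\begin{equation}\label{eq:jac}
Df(x)=-BX^{-1},\qquad B=\sum_{y\to y'}\varphi_{y\to y'}(y-y')y^\top,\qquad\ker B=S^\perp,\qquad\ran B=S.
\end{equation}
To check the last two statements, note that the balance at each vertex gives
\[
u^\top Bu=\tfrac12\sum_{y\to y'}\varphi_{y\to y'}\bigl(u\cdot(y-y')\bigr)^2.
\]
Hence $\ker B\subseteq S^\perp$. Since also $\ran B\subseteq S$, both inclusions are equalities. In particular, $Df(x)$ has kernel $XS^\perp$ and is injective on $S$. Under detailed balance, $B$ is symmetric.

The system in Example~\ref{ex:def1} is \WRz\ but not reduced, so we cannot use Corollary~\ref{cor:T}. We show instead that the unobserved space $N$ is too small to conceal a reaction.

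\begin{thm}\label{thm:WR0}
Two admissible, isomer-free \WRz\ systems that are experimentally equivalent are identical.
\end{thm}
\begin{proof}
\emph{Step 1: the species agree.}
Fix a positive zero $(x^*,x'^*)\in W$ of $F$, and put $x(\sigma)=x^*e^{\chi(\sigma)}$. This is the only positive steady state in its class. By Proposition~\ref{prop:steady}, it is paired in $W$ with a positive steady state of $G'$. Comparing reagent coordinates and using Theorem~\ref{thm:HJ}, we get
\[
\bigl(x^*e^{\chi(\sigma)},\,x'^*e^{\chi'(\sigma)}\bigr)\in W\qquad\text{for all }\sigma\in\Sigma.
\]
Subtract the reagent part, which lies in $W$. The coefficient of each exponential in what remains also lies in $W$.

Let $h\in H$. The coefficient of $e^{\chi_h(\sigma)}$ is $(x^*_he_h,\,x'^*_je_j)$ if $G'$ has a hidden species $j$ of composition $\chi_h$, and is $(x^*_he_h,0)$ otherwise. Since $\chi_h\neq0$, equation~\eqref{eq:totals} excludes the second case and gives $x^*_h=x'^*_j$ in the first. The same holds with the systems exchanged. After renumbering, we therefore have $n=n'$, $\chi=\chi'$ and $x^*=x'^*$, and $W$ contains every pair $(x,x)$.

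It follows that $S=S'$ and $W=\{(x,x'):x-x'\in N\}$. By equivalence and~\eqref{eq:totals}, we have $N\subseteq S\cap\rr^H$. By Lemma~\ref{lem:span}, $N$ is invariant under every $Df(x)$ and $Df'(x)$, and $f(x)-f'(x)\in N$ for all $x$.

For a composition $\gamma$, let $f_\gamma$, $S_\gamma$ and $B_\gamma$ be the vector field, the stoichiometric subspace and the matrix~\eqref{eq:jac} at $x^*$ of the union of the linkage classes with composition $\gamma$. They are zero if there is no such class. Different values of $\gamma$ involve different monomials, so
\begin{equation}\label{eq:fgamma}
f_\gamma(x)-f'_\gamma(x)\in N\qquad\text{for all }x\text{ and }\gamma.
\end{equation}

\emph{Step 2: $N\cap S_\gamma=0$.}
Let $s\in N\cap S_\gamma$. Deficiency zero gives $S=\bigoplus_\beta S_\beta$. The vector $B_\beta u$ depends only on the linear function that $u$ defines on $S_\beta$, and these functions can be prescribed independently. So there is a vector $u$ with $B_\gamma u=s$ and $B_\beta u=0$ for $\beta\neq\gamma$.

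Put $X_\sigma=\diag(x(\sigma))$ and $J_\sigma=Df(x(\sigma))$. Then
\[
J_\sigma=-\sum_\beta e^{\beta(\sigma)}B_\beta X_\sigma^{-1},\qquad\text{so}\qquad J_\sigma X_\sigma u=-e^{\gamma(\sigma)}s\in N.
\]
As $J_\sigma$ is injective on $S$, it maps $N$ onto $N$. Its kernel is $X_\sigma S^\perp$. Hence there is $\psi\in S^\perp$ with $X_\sigma(u-\psi)\in N$. Since $N$ vanishes on $P$, we have $\psi_P=u_P$. By (A2), $\psi$ is therefore independent of $\sigma$, and
\[
\sum_{h\in H}x^*_h\,e^{\chi_h(\sigma)}(u_h-\psi_h)\,e_h\in N\subseteq S\qquad\text{for all }\sigma\in\Sigma.
\]
The functions $\chi_h$ are distinct, so each $(u_h-\psi_h)e_h$ lies in $S$. But $e_h\notin S$. Thus $u=\psi$, and $s=B_\gamma\psi=0$. The same argument gives $N\cap S'_\gamma=0$.

\emph{Step 3: the reactions agree.}
By~\eqref{eq:fgamma} and Step~2, the fields $f_\gamma$ and $f'_\gamma$ have the same zeros. Both are complex-balanced at $x^*$, so the description of their positive zeros in Theorem~\ref{thm:HJ} gives $S_\gamma=S'_\gamma$. Then $f_\gamma-f'_\gamma$ takes values in $N\cap S_\gamma=0$. Hence $f=f'$, and Theorem~\ref{thm:CJY} completes the proof.
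\end{proof}

\subsection{Proof of uniqueness in arbitrary deficiency}
\label{sec:WR}

Because of Example~\ref{ex:def1}, we now have to exclude some rate constants. We first show that almost every system is reduced, in a form that also serves when fewer reagents are measured.

\begin{defn}
A \df{block} of a network is a non-empty set $I$ of species with $\Pi_IS\subseteq S$. The network is \df{connected} if the set of all species is its only block. A complex-balanced system is \df{observable from $O$} at a positive steady state $x^*$ if no non-zero $Df(x^*)$-invariant subspace of $S$ vanishes on $O$.
\end{defn}

Connectedness here concerns the species; a connected network may have many linkage classes. In an admissible network, $P$ meets every block. Indeed, if a block $I\subseteq H$ contained $h$, then $e_h=\Pi_I(e_h-a_h)$ would lie in $S$. Observability is Kalman's rank condition on $S$, so it persists at nearby steady states.

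A weakly reversible network carries positive fluxes $\varphi$ that are balanced at every vertex: add unit flows around cycles that cover the reactions. For any such $\varphi$ and any $x^*\in\rr^n_>$, the rate constants
\begin{equation}\label{eq:param}
\kk_{y\to y'}=\varphi_{y\to y'}/(x^*)^y
\end{equation}
are complex-balanced at $x^*$. All complex-balanced rate constants arise in this way, and the detailed-balanced ones come from symmetric $\varphi$.

\begin{lem}\label{lem:generic}
Let $G$ be admissible and weakly reversible, and let $O\subseteq P$ meet every block.
\begin{enumerate}
\item For each balanced $\varphi$, and all $x^*$ outside a proper algebraic subset, the system~\eqref{eq:param} is observable from $O$ at $x^*$.
\item A complex-balanced system on $G$ that is observable from $O$ at some positive steady state is reduced for $O$.
\item The system $(G,\kk)$ is reduced for all $\kk$ outside a proper algebraic subset of $\rr^E_>$.
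\end{enumerate}
\end{lem}
\begin{proof}
(i) The matrix $B$ depends only on $\varphi$. We first note that a non-empty set $I$ with $B\rr^I\subseteq\rr^I$ is a block. Indeed, $B\rr^I\subseteq S\cap\rr^I\subseteq\Pi_IS$, while
\[
\dim B\rr^I=|I|-\dim(S^\perp\cap\rr^I)=\dim\Pi_IS.
\]
So if $I$ is non-empty and misses $O$, then $K_I=\{u\in\mathbb C^I:Bu\in\mathbb C^I\}$ has dimension less than $|I|$.

If observability fails, then $Df(x^*)$ has a complex eigenvector $Xu$ that vanishes on $O$ and has a non-zero eigenvalue $-\lambda$. Let $I$ be its support. The equation $Bu=\lambda Xu$ gives
\[
u\in K_I,\qquad x^*_i=\frac{(Bu)_i}{\lambda u_i}\quad(i\in I).
\]
These rational functions of $(u,\lambda)$ do not change when $u$ is scaled. So $x^*_I$ lies in a variety of dimension at most $\dim K_I<|I|$. There are finitely many sets $I$.

(ii) Let $Z$ vanish on $O$ and be invariant under every $Df(x)$. Observability gives $Z\cap S=0$, and hence $Df(x)Z=0$ for all $x$. Let $v\in Z$. By~\eqref{eq:jac} at the steady states $x^*e^{\chi(\sigma)}$, we have $e^{-\chi(\sigma)}v/x^*\in S^\perp$ for all $\sigma$. Therefore $\Pi_I(v/x^*)\in S^\perp$ whenever $I$ is the set of all species of one composition.

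Vectors in $S^\perp$ are constant on $I$. So if $\Pi_Iv\neq0$, then $I$ misses $O$, and the indicator vector of $I$ lies in $S^\perp$. For $s\in S$, the vector $\Pi_Is$ then has coordinate sum zero, and lies in $S$ by~\eqref{eq:S}. Thus $I$ is a block that misses $O$, a contradiction. Hence $v=0$.

(iii) Write $Df(x)=\sum_ax^aA_a$, where the matrices $A_a$ are linear in $\kk$. The largest subspace of $\rr^H$ invariant under all of them is the common kernel of the matrices $\Pi_PA_{a_1}\cdots A_{a_k}$ with $0\leq k<n$. It is non-zero exactly when certain minors, which are polynomials in $\kk$, all vanish. By (i) and (ii) with $O=P$, they do not all vanish identically.
\end{proof}

\begin{thm}\label{thm:WR}
Let $G$ be admissible, isomer-free and weakly reversible. Suppose that $(G,\kk)$ is reduced, as it is for all $\kk$ outside a proper algebraic subset. Let $(G',\kk')$ be admissible, weakly reversible and experimentally equivalent to it. If $G'$ is isomer-free, or if $n'\leq n$, then $n'=n$, and $f'=f$ after the hidden species are renumbered.
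\end{thm}
\begin{proof}
For a dense set of $\sigma\in\Sigma$, the numbers $\chi_h(\sigma)$ with $h\in H$ are distinct. Fix such a $\sigma$, and let $(x(t),x'(t))\in W$ be the pair that~\eqref{eq:growth} attaches to $t\sigma$. For any non-zero $\lambda\in\rr^H$, a single term dominates $\lambda\cdot x(t)$, so
\begin{equation}\label{eq:dominant}
\log|\lambda\cdot x(t)|=t\max_{\lambda_h\neq0}\chi_h(\sigma)+O(1)\qquad(t\to\infty).
\end{equation}
A vector orthogonal to $R$ lies in $\rr^H$, so it is zero by~\eqref{eq:dominant}. Thus $R=\rr^n$, and Corollary~\ref{cor:T} applies.

Now suppose that $x'_j=\lambda\cdot x$ on $W$, for some $j\in H'$. Testing on the pairs $(e_p,e_p)$ shows that $\lambda\in\rr^H$, and $\lambda\neq0$ since $x'_j(t)>0$. Comparing~\eqref{eq:dominant} with~\eqref{eq:growth}, for both $\sigma$ and $-\sigma$, gives
\[
\max_{\lambda_h\neq0}\chi_h(\sigma)=\chi'_j(\sigma)=\min_{\lambda_h\neq0}\chi_h(\sigma).
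\]
We conclude:
\begin{equation}\label{eq:single}
\text{$\lambda$ has a single non-zero entry $\lambda_h$, and $\chi_h=\chi'_j$.}
\end{equation}

Suppose that $n'\leq n$. By Corollary~\ref{cor:T}, $n'=n$ and $W$ is the graph of an invertible $T$, whose reagent rows and columns are those of the identity. By~\eqref{eq:single}, each hidden row $j$ has a single non-zero entry $T_{jh}$, and $\chi_h=\chi'_j$. By invertibility this is also the only non-zero entry in its column. Applying~\eqref{eq:totals} to $(e_h,Te_h)$ gives $T_{jh}=1$. So $T$ is a permutation matrix, as required.

Suppose instead that $G'$ is isomer-free. Then the first two paragraphs also apply with the roles of $x$ and $x'$ exchanged, to the extent that $W$ projects onto $\rr^{n'}$ and the analogue of~\eqref{eq:single} holds. Since $N=0$, we have $x=T'x'$ on $W$ for some matrix $T'$, and every row of $T'$ has a single non-zero entry. No column of $T'$ is zero: the reagent columns are $e_p$, and for the hidden columns this follows from~\eqref{eq:totals} and $\chi'_j\neq0$. Hence $n'\leq n$, which is the previous case.
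\end{proof}

Thus hiding species loses no information in this setting. For bimolecular networks we also recover the reactions.

\begin{cor}
In Theorem~\ref{thm:WR}, suppose that all species of $G$ have distinct non-zero compositions, and that every vertex of $G$ and $G'$ contains at most two molecules. Then the systems are identical.
\end{cor}
\begin{proof}
The proof of the theorem identifies the species and their compositions. If two vertices of equal composition share a species, remove one molecule of it from each. What remains is at most one molecule on each side, with equal compositions, so the vertices coincide. Thus the vertices of $V\cup V'$ with a given composition have disjoint supports, and are affinely independent. The coefficient $\sum_{y'}\kk_{y\to y'}(y'-y)$ of $x^y$ in $f=f'$ therefore determines every $\kk_{y\to y'}$.
\end{proof}

\subsection{Proof of uniqueness under detailed balance}
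\label{sec:DB}

We now allow isomers and measure fewer species. For a connected network, the set $O$ below can be any single reagent. We use a classical idea from linear system theory: the quadratic form that makes a minimal reciprocal system symmetric is determined by its input-output map~\cite{Willems}. Here the same matrix $T$ serves at every steady state, and this forces it to respect compositions.

\begin{thm}\label{thm:DB}
Let $(G,\kk)$ be admissible and detailed-balanced, and let $O\subseteq P$ meet every block. Suppose that the system is observable from $O$ at a positive steady state $x^*$, which holds generically by Lemma~\ref{lem:generic}. Let $(G',\kk')$ be admissible, detailed-balanced, and equivalent to it on $O$. Then $n'\geq n$. If $n'=n$, then $\Sigma'=\Sigma$, and $f'(Tx)=Tf(x)$ for an invertible matrix $T$ with the following properties.
\begin{enumerate}
\item The reagent rows and columns of $T$ are those of the identity.
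\item $T_{ji}=0$ unless $\chi'_j=\chi_i$.
\item $Tx^*$ is a positive steady state of $(G',\kk')$, and $T\diag(x^*)T^\top=\diag(Tx^*)$.
\end{enumerate}
In particular, the two systems have the same number of species of each composition.
\end{thm}

Property (iii) says that $\diag(Tx^*)^{-1/2}\,T\diag(x^*)^{1/2}$ is orthogonal. Conversely, two systems conjugate by a matrix with property (i) are experimentally equivalent. So the theorem describes the ambiguity exactly.

\begin{proof}
By Proposition~\ref{prop:steady}(i) and Theorem~\ref{thm:HJ}, each positive steady state $x$ of $G$ is paired in $W$ with a positive steady state $x'$ of $G'$. Take $x$ close enough to $x^*$ that observability holds at $x$. Write $X=\diag(x)$ and $J=Df(x)$, and define $X'$ and $J'$ likewise. Detailed balance gives $JX=XJ^\top$. We use observability in the following form:
\begin{equation}\label{eq:obs}
\text{if a $J$-invariant subspace $Z$ vanishes on $O$, then $JZ\subseteq Z\cap S=0$.}
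\end{equation}

Since $x\in R$, the space $R$ is $J$-invariant by~\eqref{eq:RN}. Hence $XR^\perp$ is $J$-invariant, and it vanishes on $P$. By~\eqref{eq:obs} and~\eqref{eq:jac}, $R^\perp\subseteq S^\perp$, so $R^\perp=0$ by (A2). Lemma~\ref{lem:generic}(ii) and Corollary~\ref{cor:T} now give $n'\geq n$.

Assume that $n'=n$, and take $T$ from Corollary~\ref{cor:T}. Then $x'=Tx$ and $J'T=TJ$, so $TS=S'$. Thus $T^\top$ maps $S'^\perp$ onto $S^\perp$. It preserves reagent coordinates, because $Te_p=e_p$. Hence
\begin{equation}\label{eq:chiT}
\Sigma=\Sigma'\qquad\text{and}\qquad T^\top\chi'(\sigma)=\chi(\sigma).
\end{equation}

Put $Y=T^{-1}X'T^{-\top}$. We show that $Y=X$, first on $X^{-1}S$ and then on $S^\perp$. The matrix $JY=T^{-1}J'X'T^{-\top}$ is symmetric, so
\[
J(X-Y)=(X-Y)J^\top.
\]
Also $Ye_o=x_oe_o=Xe_o$ for $o\in O$. The image of the symmetric matrix $X-Y$ is therefore $J$-invariant and vanishes on $O$. By~\eqref{eq:obs}, $(X-Y)J^\top=0$. That is, $X=Y$ on $\ran J^\top=X^{-1}S$.

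Equivalently, $X^{-1}s=T^\top X'^{-1}Ts$ for all $s\in S$. In a reagent coordinate this reads
\[
s_p/x_p=(Ts)_p/x'_p.
\]
If some $s\in S$ has $s_p\neq0$, the ratio $x'_p/x_p$ is thus independent of the steady state $x$. Otherwise $\{p\}$ is a block, so $p\in O$ and the ratio is $1$. By Theorem~\ref{thm:HJ}, we obtain for all small $\sigma$
\[
T\bigl(x^*e^{\chi(\sigma)}\bigr)=(Tx^*)\,e^{\chi'(\sigma)}.
\]
Differentiating in $\sigma$ and using~\eqref{eq:chiT} gives $TX\psi=X'T^{-\top}\psi$ for all $\psi\in S^\perp$. So $X=Y$ on $S^\perp$ as well. Since $\rr^n=X^{-1}S\oplus S^\perp$, we have proved that
\[
TXT^\top=X'
\]
at all steady states near $x^*$. This includes (iii).

The $j$th diagonal entry of this identity is
\[
\sum_iT_{ji}^2\,x^*_i\,e^{\chi_i(\sigma)}=(Tx^*)_j\,e^{\chi'_j(\sigma)}.
\]
The coefficients on the left are non-negative, so linear independence of exponentials gives (ii). Finally, $XT^\top e_p=T^{-1}X'e_p=x'_pe_p$ for $p\in P$. So row $p$ of $T$ has no non-zero entry other than $T_{pp}=1$, which gives (i).
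\end{proof}

Example~\ref{ex:isomer} shows that $T$ need not be a permutation. There the mixed species never bind to anything. We finish by showing that, in binding networks, this is generically the only way in which isomers can mix.

\begin{defn}
A \df{binding network} is a reversible network in which all reactions have the form $\cf X_i+\cf X_j\rightleftharpoons\cf X_k$ (possibly with $i=j$) or $\cf X_i\rightleftharpoons\cf X_j$, and no $e_i$ lies in $S$. A hidden species is \df{central} if it occurs in no vertex with two molecules. The network is \df{anchored} if, for each central species $\cf Z$, there is a vertex $y$, not itself a central species, such that $\cf Z$ is the only central species among the targets of $y$.
\end{defn}

The condition $e_i\notin S$ holds whenever mass is conserved. An admissible binding network is anchored if no two central species are isomers. The reversible enzyme mechanism
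\begin{equation}\label{eq:MM}
\cf E+\cf A\rightleftharpoons\cf Z_1\rightleftharpoons\cf Z_2\rightleftharpoons\cf E+\cf B,
\end{equation}
with reagents $\cf E$ and $\cf A$, is also anchored. It is admissible and connected, so the next theorem applies to it with only $\cf A$ measured.

\begin{thm}\label{thm:binding}
Let $G$ be an admissible, anchored binding network, and let $O\subseteq P$ meet every block. Fix positive symmetric fluxes $\varphi$, and define $\kk$ by~\eqref{eq:param}. For all $x^*$ outside a proper algebraic subset, every detailed-balanced system on an admissible binding network with at most $n$ species that is equivalent to $(G,\kk)$ on $O$ is identical to $(G,\kk)$.
\end{thm}
\begin{proof}
Let $q(x)$ be the sum of the rates $\kk_{y\to y'}x^y$ of all associations $\cf X_i+\cf X_j\to\cf X_k$, and let $r=\nabla q(x^*)$. Then $r_i=c_i/x^*_i$, where $c_i$ depends only on $\varphi$, and is positive exactly when $\cf X_i$ occurs in a vertex with two molecules. Outside a proper algebraic subset, the positive $r_i$ are distinct and Theorem~\ref{thm:DB} applies.

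Take $T$ from that theorem. Put $X=\diag(x^*)$ and $X'=\diag(Tx^*)$, and define $q'$ and $r'=\nabla q'(Tx^*)$ in the same way as $q$ and $r$. Applying $TXT^\top=X'$ to the all-ones vector $\mathbf 1$ gives $T^\top\mathbf 1=\mathbf 1$. The quadratic part $Q$ of $f$ satisfies $\mathbf 1\cdot Q=-q$ and $Q'(Tx)=TQ(x)$. Hence $q'(Tx)=q(x)$.

Let $L(x)=\diag(x)\nabla q(x)$, the vector of rates at which the species are consumed by associations. Let $\Pi_\alpha$ project onto the species of composition $\alpha$. The product of an association differs in composition from both reactants, because no species has composition zero. Therefore
\[
\Pi_\alpha L(x)=\Pi_\alpha\bigl(Q(x-\Pi_\alpha x)-Q(x)\bigr).
\]
Since $T\Pi_\alpha=\Pi'_\alpha T$, it follows that $L'(Tx)=TL(x)$. Differentiating at $x^*$ gives
\[
\bigl(\diag(r')+X'\nabla^2q'\bigr)T=T\bigl(\diag(r)+X\nabla^2q\bigr).
\]
The Hessian terms agree, because $\nabla^2q=T^\top(\nabla^2q')T$ and $TXT^\top=X'$. So $\diag(r')T=T\diag(r)$.

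Each positive $r_i$ is thus a simple eigenvalue of both diagonal matrices. Column $i$ of $T$ then has a single non-zero entry, which is alone in its row, and which equals $1$ because the columns sum to $1$. After renumbering, $T$ is the direct sum of the identity on the non-central species and a matrix acting on the central ones.

Let $\cf X_k$ be central, and let $y$ be a vertex as in the definition of anchored. It contains no central species. Compare the coefficients of $x^y$ in the central coordinates of $f'(Tx)=Tf(x)$. On the right we find $\kk_{y\to e_k}Te_k$. On the left we find a non-negative vector, since a reaction from $y$ cannot consume a central species. Hence $T$ has non-negative entries. As $TXT^\top$ is diagonal, the rows of $T$ have disjoint supports. Being invertible with column sums $1$, the matrix $T$ is a permutation.

We may now assume that $f=f'$ and $\chi=\chi'$. If $\chi_k=\chi_i+\chi_j$, the rate constant of $\cf X_i+\cf X_j\to\cf X_k$ is the coefficient of $x_ix_j$ in $f_k$. If $\cf X_i$ and $\cf X_j$ are isomers, the rate constant of $\cf X_i\to\cf X_j$ is the coefficient of $x_i$ in $f_j$. The dissociation constants follow from detailed balance at $x^*$. So the systems are identical.
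\end{proof}

\section{Discussion}

We have shown that the uniqueness of \WRz\ realizations does not depend on seeing all the species. When hidden species are distinguished by their formulas, experiments on the reagents determine them and their reactions, for all rate constants. For arbitrary weakly reversible networks of this kind, the same experiments generically carry as much information as the full differential equations. For generic detailed-balanced systems on connected networks, one measured reagent leaves only the mixing of isomers undetermined, and for mechanisms such as~\eqref{eq:MM} it singles out one smallest binding network.

These results concern exact data from all the experiments of Definition~\ref{def:exp}. They give no estimate of sensitivity to noise, and our proof of Lemma~\ref{lem:span} needs dilution. We have also not classified the equivalent realizations of systems that have hidden isomers and are not detailed-balanced. Corollary~\ref{cor:T} reduces that problem, under its hypotheses, to one about linear conjugacy. We do not know whether, for \WRz\ systems, the conjugacy must preserve compositions.

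\end{document}
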